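\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\G}{{\cal G}}
\newcommand{\Po}{{\cal P}}
\newcommand{\0}{{\bf 0}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\pK}{\partial K}

\begin{document}
\title{\bf A short proof of variance asymptotics\\ for random polytopes in smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calka and Yukich proved that the normalized variance of the number of
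$k$-faces of a random polytope in a $C^3$ convex body of positive
curvature tends to a positive universal constant times the affine
surface area. We give a short and elementary proof, for binomial and
for Poisson input, which needs only a $C^2$ boundary. A martingale
decomposition reduces the variance to the effect of inserting a single
point, and this effect has a limit inside a paraboloid.
\end{abstract}

\section{Introduction}

Throughout, $K\subset\R^d$, $d\ge2$, is a convex body whose boundary is
of class $C^2$ and has positive Gaussian curvature $\ka$. We consider
two random polytopes in $K$. The first, $K_\la$, is the convex hull of
$\Po_\la\cap K$, where $\Po_\la$ is a homogeneous Poisson process of
intensity $\la$. The second, $K_n'$, is the convex hull of
$\X_n:=\{X_1,\dots,X_n\}$, where the $X_i$ are independent and uniform
in $K$. We write $f_k$ for the number of $k$-dimensional faces and put
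\[
\tau:=\frac{d-1}{d+1}.
\]

The work of R\'enyi and Sulanke \cite{RS}, B\'ar\'any \cite{Ba} and
Reitzner \cite{Re2} shows that $\la^{-\tau}\E f_k(K_\la)$ tends to a
constant multiple of the affine surface area
$\int_{\pK}\ka(z)^{1/(d+1)}dz$. Reitzner \cite{Re3} proved that the
variance also has order $\la^\tau$. Limiting variances were obtained by
Groeneboom \cite{Gr} for the disc, and by Schreiber and Yukich \cite{SY}
and Calka, Schreiber and Yukich \cite{CSY} for the ball. Calka and Yukich
\cite{CY} then established the following two theorems for boundaries of
class $C^3$, and suggested that $C^2$ should suffice. Our purpose is to
give a simpler proof, which covers the $C^2$ case as well.

\begin{theo}\label{Th1}
Let $k\in\{0,1,\dots,d-1\}$. There is a constant $F_{k,d}\in(0,\infty)$,
depending only on $k$ and $d$, such that
\[
\lim_{\la\to\infty}\la^{-\tau}\Var f_k(K_\la)
=F_{k,d}\int_{\pK}\ka(z)^{1/(d+1)}dz .
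\]
\end{theo}

\begin{theo}\label{Th2}
With the same constant,
\[
\lim_{n\to\infty}n^{-\tau}\Var f_k(K_n')
=F_{k,d}\,\vol(K)^{-\tau}\int_{\pK}\ka(z)^{1/(d+1)}dz .
\]
\end{theo}

\noindent{\em Remarks.}

(i) {\em The method.} In \cite{CY} the face number is written as a sum of
vertex scores. Their pair correlations are localized by means of the
estimates of \cite{Re3} and then compared, with explicit error rates, to
those in an osculating ball. The limit and its positivity are taken from
\cite{CSY}, and a separate coupling argument gives Theorem \ref{Th2}.
We work instead with the change in $f_k$ caused by one additional point.
The variance is then, to first order, an integral of squares over the
position of that point. No correlations between distant points have to
be estimated, no rates are needed, and positivity follows from Jensen's
inequality. We use no earlier result on random polytopes. The geometric
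input is Blaschke's rolling theorem and normal coordinates near $\pK$.

(ii) {\em Related work.} Martingale differences and add-one costs were
used to find limiting variances by Kesten and Lee \cite{KL} and by
Penrose and Yukich \cite{PY}. Our variance formula \eqref{var} is an
elementary binomial relative of the identities of Chatterjee \cite{Ch}
and of Last and Penrose \cite{LP}. A limiting variance of the same form
as \eqref{const} appears, for translation invariant functionals, in Can
and Trinh \cite{CT}. For random polytopes, the effect of one point has
been used to obtain variance bounds \cite{Re1}, concentration \cite{Vu}
and normal approximation \cite{LSY,Gry}; exponential localization in
$C^2$ bodies is proved in \cite{LSY}. Lemma \ref{Lvis} is a version of
the visibility arguments of \cite{Vu,BR,Gry}, the use of orthants in
Section 4 goes back to B\'ar\'any and Larman \cite{BL}, and affine
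comparison with a paraboloid is standard, see \cite{Re3}. The
contribution of this note is to combine these ideas into a direct proof
of the exact asymptotics.

\medskip

Section 2 defines the constants and states Theorem \ref{Th3}, a weighted
result containing both theorems above. Section 3 rescales $K$ around a
boundary point. Section 4 shows that the add-one cost is local, has
bounded moments and converges. Section 5 treats binomial input, and
Section 6 deduces the Poisson case.

\section{Add-one costs in a paraboloid and a general result}

Fix $k\in\{0,1,\dots,d-1\}$. We write $\co(\X)$ for the convex hull of
$\X$, and $\X\cup x$ for $\X\cup\{x\}$.

\begin{defn}
Let $\X\subset\R^d$ be finite and let $S\subset\X$ have $k+1$ elements.
A {\em witness} for $S$ in $\X$ is an affine function $\ell$ with
$\ell=0$ on $S$ and $\ell>0$ on $\X\setminus S$. If there is one, $S$ is
a {\em face} of $\X$. For a real function $g$ put
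\[
\bar g(S):=\frac1{k+1}\sum_{p\in S}g(p),\qquad
H_g(\X):=\sum_{S\text{ face of }\X}\bar g(S).
\]
\end{defn}

Our random sets are a.s.\ in general position. Their faces are therefore
the vertex sets of the $k$-faces of the convex hull, and
$H_1(\X)=f_k(\co(\X))$. (A $k$-dimensional hull counts as its own face.
This convention does not affect the limits.) More generally, $H_g$ is the
integral of $g$ against the empirical $k$-face measure of \cite{CY}.

A point $x\notin\X$ {\em creates} the faces of $\X\cup x$ which contain
$x$. It {\em destroys} the faces of $\X$ which are not faces of
$\X\cup x$. All other faces of the two sets are the same, so the
{\em add-one cost} satisfies
\begin{equation}\label{cost}
\nabla_xH_g(\X):=H_g(\X\cup x)-H_g(\X)
=\sum_{S\text{ created}}\bar g(S)-\sum_{S\text{ destroyed}}\bar g(S).
\end{equation}

\noindent{\bf The paraboloid.} Write points of $\R^{d-1}\times\R$ as
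$(v,y)$, call $y$ the height, and put $\X[t]:=\X\cap\{y\le t\}$. Let
$\eta$ be a Poisson process of intensity one on
\[
\Pi:=\{(v,y):\ y\ge|v|^2/2\}.
\]
For $h>0$ define
\begin{equation}\label{Delta}
\Delta_h(\eta):=\lim_{t\to\infty}\nabla_{(\0,h)}H_1(\eta[t]).
\end{equation}
We show in Section 4 that the limit exists a.s.\ and that
$\|\Delta_h(\eta)\|_4$ decays exponentially in $h$.

For $s\in[0,1]$ let $\eta_s,\zeta',\zeta''$ be independent Poisson
processes on $\Pi$ of intensities $s,1-s,1-s$. Then
$\eta':=\eta_s\cup\zeta'$ and $\eta'':=\eta_s\cup\zeta''$ are copies of
$\eta$ which are independent given $\eta_s$. Put
\[
m(h):=\E\Delta_h(\eta),\qquad
\Gamma(h,s):=\E[\Delta_h(\eta')\Delta_h(\eta'')],
\]
\begin{equation}\label{const}
D_{k,d}:=\frac1\tau\int_0^\infty m(h)\,dh,\qquad
F_{k,d}:=\int_0^\infty\!\!\int_0^1\Gamma(h,s)\,ds\,dh .
\end{equation}
Conditional independence and Jensen's inequality give
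\begin{equation}\label{Jensen}
\Gamma(h,s)=\E\big(\E[\Delta_h(\eta')\mid\eta_s]\big)^2\ge m(h)^2 .
\end{equation}

\begin{theo}\label{Th3}
The constants $D_{k,d}$ and $F_{k,d}$ are finite and positive. For every
continuous $g:K\to\R$,
\begin{align}
\lim_{\la\to\infty}\la^{-\tau}\E H_g(\Po_\la\cap K)
&=D_{k,d}\int_{\pK}g(z)\,\ka(z)^{1/(d+1)}dz,\label{mainE}\\
\lim_{\la\to\infty}\la^{-\tau}\Var H_g(\Po_\la\cap K)
&=F_{k,d}\int_{\pK}g(z)^2\ka(z)^{1/(d+1)}dz.\label{mainV}
\end{align}
The same limits hold with $\X_n$ in place of $\Po_\la\cap K$ and
$\la=n/\vol(K)$.
\end{theo}

\noindent{\em Remarks.}

(i) Theorems \ref{Th1} and \ref{Th2} are the case $g\equiv1$.

(ii) {\em The constants.} The map $(v,y)\mapsto(v,y-|v|^2/2)$ sends $\eta$
to the half-space Poisson process which generates the paraboloid growth
process of \cite{SY,CSY}. Since our constants do not depend on $K$,
taking $K$ to be the unit ball identifies them with the integrals of one
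and two point correlation functions in Section 7 of \cite{CSY}. These are
the expressions given in Theorem 3 of \cite{CY}. We make no use of this
identification.

\section{Affine transformations}

The measure $\la^\tau\ka(z)^{1/(d+1)}dz$ is unchanged when $K$ is dilated
by a factor $\theta$ and $\la$ is replaced by $\theta^{-d}\la$. We may
therefore assume from now on that $\vol(K)=1$. The letters $C$ and $c$
denote positive constants which depend only on $K$ and $g$ and may change
from line to line.

By Blaschke's rolling theorem (see Section 3.2 of \cite{Sc}) there are
radii $0<\rho\le\rho'$ with the following property: every $z\in\pK$ lies
on the boundary of a ball of radius $\rho$ contained in $K$, and on the
boundary of a ball of radius $\rho'$ containing $K$. In particular the
principal curvatures $\ka_1,\dots,\ka_{d-1}$ at $z$ lie in
$[1/\rho',1/\rho]$.

Given $z\in\pK$, take orthonormal coordinates $(v,y)$ with origin $z$,
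with the $v$-axes along principal directions and the $y$-axis along the
inner unit normal $\nu(z)$. For $n\ge1$ put
\[
\de:=\ka(z)^{1/(d+1)}n^{\tau-1},\qquad M:=\rho/\de,\qquad A:=2\rho'/\rho,
\]
and define $T=T_{z,n}$ by
\[
T(v,y):=\Big(\sqrt{\ka_1/\de}\;v_1,\dots,\sqrt{\ka_{d-1}/\de}\;v_{d-1},\;
y/\de\Big).
\]
Its determinant is $\ka(z)^{1/2}\de^{-(d+1)/2}=n$. Thus $T\X_n$ is a
uniform sample of $n$ points in the body $TK$ of volume $n$. Being
affine, $T$ preserves faces, as well as their creation and destruction.

\begin{lemm}\label{Lshape}
For all $z$ and $n$,
\begin{equation}\label{sandwich}
\{|v|^2\le y/A,\ y\le M\}\subset TK\subset\{|v|^2\le Ay,\ y\le AM\}.
\end{equation}
For fixed $z$, the indicator of $TK$ tends a.e.\ to that of $\Pi$ as
$n\to\infty$.
\end{lemm}

\begin{proof}
The two balls at $z$ give
\[
\{|v|^2\le\rho y,\ y\le\rho\}\subset K\subset
\{|v|^2\le2\rho'y,\ y\le2\rho'\}.
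\]
The map $T$ divides $y$ by $\de$, and it divides $|v|^2$ by a factor
between $\rho\de$ and $\rho'\de$. This proves \eqref{sandwich}. Near $z$,
the body $K$ is the epigraph of $\frac12\sum_i\ka_iv_i^2+o(|v|^2)$. Hence,
for fixed $(v,y)$ and large $n$, the point $T^{-1}(v,y)$ lies in $K$ if
and only if $\de y\ge\de|v|^2/2+o(\de)$.
\end{proof}

As $A\ge2$, the inclusions \eqref{sandwich} also hold for $\Pi$, with
$M=\infty$.

Let $K^\circ$ be the set of points of $K$ at distance greater than
$\rho/2$ from $\pK$. The remaining interior points have unique normal
coordinates
\[
x_{z,h}:=z+\de h\,\nu(z)=T^{-1}(\0,h),\qquad z\in\pK,\quad 0<h\le M/2 .
\]
In these coordinates, which depend on $n$, the volume element is
\begin{equation}\label{jac}
dx=n^{\tau-1}\ka(z)^{1/(d+1)}J\,dh\,dz,\qquad
J:=\prod_{i=1}^{d-1}(1-\de h\ka_i)\in[2^{1-d},1].
\end{equation}
For fixed $z$ and $h$ we have $J\to1$ and $M\to\infty$ as $n\to\infty$.
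So \eqref{jac} and dominated convergence give the following.

\begin{lemm}\label{Lint}
Let $\phi_n:K\to\R$ be measurable, with $|\phi_n(x_{z,h})|\le Ce^{-ch}$
for $0<h\le M/2$ and $|\phi_n|\le Ce^{-cn}$ on $K^\circ$. Then
$\int_K|\phi_n|\,dx=O(n^{\tau-1})$. If in addition
$\phi_n(x_{z,h})\to\phi(z,h)$ for all $z\in\pK$ and $h>0$, then
\[
\lim_{n\to\infty}n^{1-\tau}\int_K\phi_n\,dx
=\int_{\pK}\ka(z)^{1/(d+1)}\int_0^\infty\phi(z,h)\,dh\,dz .
\]
\end{lemm}

\section{Properties of the add-one cost}

\noindent{\bf 4.1. Localization.} The first lemma says that points hidden
from $x$ can be deleted.

\begin{lemm}\label{Lvis}
Let $\Y\subset\X$ be finite, let $x\notin\X$, and suppose that the
interior $U$ of $\co(\Y)$ is not empty.

\noindent{\rm(a)} If $x\in U$, then $x$ creates and destroys no face in $\X$.

\noindent{\rm(b)} If the segment $[x,q]$ meets $U$ for every
$q\in\X\setminus\Y$, then $x$ creates the same faces, and destroys the
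same faces, in $\X$ as in $\Y$.
\end{lemm}

\begin{proof}
Let $\ell$ be a witness in any set containing $\Y$. It is non-negative on
$\Y$, and it is not identically zero because $\card\Y\ge d+1>k+1$. Hence
$\ell>0$ on $U$. This proves (a). In case (b) it shows that every such
witness satisfies
\begin{equation}\label{alt}
\ell(x)>0\qquad\text{or}\qquad \ell>0\text{ on }\X\setminus\Y .
\end{equation}

If $x\in S$, a witness for $S$ vanishes at $x$. By \eqref{alt}, $S$ is
then a face of $\X\cup x$ if and only if it is a face of $\Y\cup x$. So
the created faces agree.

If $S$ is a face of $\X$ not contained in $\Y$, its witnesses are
positive at $x$ by \eqref{alt}. So $S$ is not destroyed.

Finally let $S\subset\Y$. Let $W$, $W_1$ and $W_2$ be the sets of its
witnesses in $\Y$, $\Y\cup x$ and $\X$, respectively. Its witnesses in
$\X\cup x$ form the set $W_1\cap W_2$. The set $W$ is convex, hence
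connected. The sets $W_1$ and $W_2$ are relatively open in $W$, and they
cover $W$ by \eqref{alt}. Therefore
\[
W\ne\emptyset,\ W_1=\emptyset
\quad\Longleftrightarrow\quad
W_2\ne\emptyset,\ W_1\cap W_2=\emptyset .
\]
The left side says that $S$ is destroyed in $\Y$, and the right side that
it is destroyed in $\X$.
\end{proof}

To find interior points we use a simple observation.
\begin{quote}
$(*)$\quad If $\Y$ meets each of the $2^d$ open orthants with apex $p$,
then $p$ is interior to $\co(\Y)$.
\end{quote}
Indeed, for each $u\ne0$ the function $\langle u,\cdot-p\rangle$ is
positive on one of these orthants, so no hyperplane through $p$ has all
of $\Y$ on one side.

Put $b:=(8dA)^{-1/2}$ and $L:=A/b^2=8dA^2$. For $r>0$ and
$\sigma\in\{-1,1\}^d$ consider the box
\[
Q_\sigma(r):=\big\{(v,y):\ b\sqrt r<\sigma_iv_i<2b\sqrt r\ \ (1\le i<d),
\quad 0<\sigma_d(y-r)<r/2\big\}.
\]
Its volume is $b^{d-1}r^{(d+1)/2}/2$. On it we have $|v|^2<r/(2A)<y/A$
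and $y<3r/2$. By \eqref{sandwich} it lies in $\Pi$, and it lies in $TK$
when $r\le M/2$.

\begin{defn}
Let $\X$ be a subset of $TK$, or a subset of $\Pi$, in which case
$M:=\infty$. A number $r>0$ is {\em good} for $\X$ if $r>M/2$ or if $\X$
meets all the boxes $Q_\sigma(r)$. Otherwise it is {\em bad}.
\end{defn}

Each of $T\X_n$ and $\eta$ misses a subset of volume $V$ of its domain
with probability at most $e^{-V}$. Thus, for both processes and all $r>0$,
\begin{equation}\label{bad}
P[r\text{ is bad}]\le2^d\exp\big(-b^{d-1}r^{(d+1)/2}/2\big)\le Ce^{-cr}.
\end{equation}

\begin{lemm}\label{Lloc}
Let $\X$ be a finite subset of $TK$ or of $\Pi$, and let
$x=(\0,h)\notin\X$ with $0<h\le M/2$.

\noindent{\rm(a)} If $h$ is good, then $x$ creates and destroys no face in $\X$.

\noindent{\rm(b)} If $r\ge h$ is good, then $x$ creates and destroys the
same faces in $\X$ as in $\X[Lr]$.
\end{lemm}

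\begin{proof}
If $r>M/2$, then $\X[Lr]=\X$ by \eqref{sandwich}. So let $r\le M/2$ be
good, and put $\Y:=\X[Lr]$. This set meets all the boxes $Q_\sigma(r)$.
If $|w|\le b\sqrt r$, then each open orthant with apex $(w,r)$ contains
one of these boxes. By $(*)$ the disc
\[
\{(w,r):\ |w|\le b\sqrt r\}
\]
lies in the interior of $\co(\Y)$. Taking $r=h$, we obtain (a) from Lemma
\ref{Lvis}(a).

Now let $q=(v,y)\in\X\setminus\Y$, so that $y>Lr$ and $|v|^2\le Ay$. The
segment $[x,q]$ contains the point $(w,r)$ with $w=\frac{r-h}{y-h}\,v$, and
\[
|w|\le\frac ry\sqrt{Ay}\le\sqrt{Ar/L}=b\sqrt r .
\]
Thus the segment meets the disc, and Lemma \ref{Lvis}(b) gives (b).
\end{proof}

By \eqref{bad}, a.s.\ some integer $r\ge h$ is good for $\eta$. Applying
Lemma \ref{Lloc}(b) to $\eta[t]$, $t\ge Lr$, we see that the limit
\eqref{Delta} exists and that
\begin{equation}\label{stab}
\Delta_h(\eta)=\nabla_{(\0,h)}H_1(\eta[Lr])
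\qquad\text{whenever $r\ge h$ is good for $\eta$.}
\end{equation}

\medskip
\noindent{\bf 4.2. Moment bounds.}

\begin{lemm}\label{Lmom}
For all $n\ge1$,
\[
\|\nabla_xH_g(\X_n)\|_4\le
\begin{cases}
Ce^{-ch}&\text{if }x=x_{z,h},\ z\in\pK,\ 0<h\le M/2,\\
Ce^{-cn}&\text{if }x\in K^\circ .
\end{cases}
\]
\end{lemm}

\begin{proof}
Let $x=x_{z,h}$ and put $N_j:=\card\big((T\X_n)[L(h+j)]\big)$ for $j\ge1$.
By \eqref{sandwich}, $N_j$ is binomial with mean at most
$C(h+j)^{(d+1)/2}$. The factorial moments of a binomial variable are
bounded by the powers of its mean, so $\E(N_j+1)^{8d}\le C(h+j)^C$.

If $h$ is good for $T\X_n$, the cost vanishes by Lemma \ref{Lloc}(a).
Otherwise let $j\ge1$ be the least integer such that $h+j$ is good. By
Lemma \ref{Lloc}(b), the faces in \eqref{cost} are distinct
$(k+1)$-subsets of a set of $N_j+1$ points. Hence
\[
|\nabla_xH_g(\X_n)|^4\le\|g\|_\infty^4\sum_{j\ge1}(N_j+1)^{4d}\,
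{\bf 1}(h+j-1\text{ is bad}).
\]
By the Cauchy--Schwarz inequality and \eqref{bad}, the expectation is at
most $C\sum_{j\ge1}(h+j)^Ce^{-c(h+j)}\le Ce^{-ch}$.

If $x\in K^\circ$, each orthant with apex $x$ meets $K$ in a set of volume
at least $c$. By $(*)$ and Lemma \ref{Lvis}(a), the cost vanishes outside
an event of probability at most $2^de^{-cn}$. It never exceeds
$\|g\|_\infty(n+1)^d$ in absolute value.
\end{proof}

\medskip
\noindent{\bf 4.3. Convergence.} Let $(X_j')$ be an independent copy of
$(X_j)$, and for $0\le i\le n$ put
\[
\X_n^i:=\{X_1,\dots,X_i,X_{i+1}',\dots,X_n'\}.
\]

\begin{lemm}\label{Lconv}
Fix $z\in\pK$ and $h>0$, and put $x:=x_{z,h}$. If $n\to\infty$ and
$i/n\to s\in[0,1]$, then
\begin{align}
\E\nabla_xH_g(\X_n)&\to g(z)\,m(h),\label{conv1}\\
\E[\nabla_xH_g(\X_n)\,\nabla_xH_g(\X_n^i)]&\to g(z)^2\,\Gamma(h,s).
\label{conv2}
\end{align}
\end{lemm}

\begin{proof}
In view of the fourth moment bound of Lemma \ref{Lmom}, it is enough to
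prove the convergence in distribution
\begin{equation}\label{law}
\big(\nabla_xH_g(\X_n),\nabla_xH_g(\X_n^i)\big)\longrightarrow
g(z)\big(\Delta_h(\eta'),\Delta_h(\eta'')\big).
\end{equation}
Fix $r\ge h$. The bounded set $B:=\{|v|^2\le Ay,\ y\le Lr\}$ contains all
points of $TK$ and of $\Pi$ of height at most $Lr$.

The two samples are made of three independent blocks, of sizes $i$, $n-i$
and $n-i$. Apply $T$ and restrict each block to $B$. By Lemma
\ref{Lshape}, the three binomial counts converge in law to Poisson
variables with means $s$, $1-s$ and $1-s$ times $\vol(\Pi\cap B)$. Given
the counts, the points are independent and uniform on $TK\cap B$, and this
distribution tends in total variation to the uniform distribution on
$\Pi\cap B$. We can therefore couple the blocks with
$\eta_s,\zeta',\zeta''$ so that, with probability tending to one,
\[
(T\X_n)[Lr]=\eta'[Lr]\qquad\text{and}\qquad(T\X_n^i)[Lr]=\eta''[Lr].
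\]

Suppose that these equalities hold and that $r$ is good for $\eta'$ and
$\eta''$. Then $r$ is also good for $T\X_n$ and $T\X_n^i$. By Lemma
\ref{Lloc}(b), \eqref{cost} and \eqref{stab},
\[
|\nabla_xH_g(\X_n)-g(z)\Delta_h(\eta')|
\le\big(\card\eta'[Lr]+1\big)^d\sup_{K\cap T^{-1}B}|g-g(z)|,
\]
and likewise for $\X_n^i$ and $\eta''$. The supremum tends to zero because
$T^{-1}B$ shrinks to $z$. So, by \eqref{bad}, for every $\epsilon>0$ the
two sides of \eqref{law} differ by more than $\epsilon$ with probability
at most $Ce^{-cr}+o(1)$. As $r$ is arbitrary, \eqref{law} follows.
\end{proof}

Taking $g\equiv1$ in \eqref{law} and using Lemma \ref{Lmom} and Fatou's
lemma, we get $\|\Delta_h(\eta)\|_4\le Ce^{-ch}$. In particular the
integrals \eqref{const} converge absolutely.

\section{Proof of Theorem \ref{Th3} for binomial input}

Put $a_n:=\E H_g(\X_n)$ and $V_n:=\Var H_g(\X_n)$. Lemmas \ref{Lint} and
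\ref{Lmom} give
\begin{equation}\label{L1}
\int_K\|\nabla_xH_g(\X_n)\|_2\,dx\le C(n+1)^{\tau-1},\qquad n\ge0,
\end{equation}
the case $n=0$ being trivial.

\medskip
\noindent{\bf 5.1. Expectation asymptotics.} Conditioning on $X_{n+1}$, we
have
\begin{equation}\label{incr}
a_{n+1}-a_n=\int_K\E\nabla_xH_g(\X_n)\,dx .
\end{equation}
By Lemmas \ref{Lint} and \ref{Lmom} and by \eqref{conv1},
\[
\lim_{n\to\infty}n^{1-\tau}(a_{n+1}-a_n)
=\tau D_{k,d}\int_{\pK}g(z)\,\ka(z)^{1/(d+1)}dz .
\]
Since $\sum_{j<n}j^{\tau-1}\sim n^\tau/\tau$, summing the increments gives
the binomial form of \eqref{mainE}.

\medskip
\noindent{\bf 5.2. Variance asymptotics.} For $0\le i\le n$ put
\[
\G_i:=\sigma(X_1,\dots,X_i),\qquad
\psi_i(x):=\E[\nabla_xH_g(\X_n)\mid\G_i].
\]
The set $\X_{n+1}\setminus\{X_{i+1}\}$ is independent of $X_{i+1}$, and
given $\G_i$ it has the same law as $\X_n$. Thus
\[
\E[H_g(\X_{n+1})\mid X_1,\dots,X_{i+1}]
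=\E[H_g(\X_n)\mid\G_i]+\psi_i(X_{i+1}).
\]
It follows that the martingale differences of $H_g(\X_{n+1})$ are
$\psi_i(X_{i+1})-\int_K\psi_i\,dx$, $0\le i\le n$. They are orthogonal, so
\begin{equation}\label{var}
V_{n+1}=\sum_{i=0}^n\int_K\E\psi_i(x)^2\,dx
-\sum_{i=0}^n\E\Big(\int_K\psi_i\,dx\Big)^2 .
\end{equation}

The inequalities of Minkowski and Jensen bound $\|\int_K\psi_i\,dx\|_2$ by
the left side of \eqref{L1}. The second sum in \eqref{var} is therefore
$O(n^{2\tau-1})=o(n^\tau)$.

Given $\G_i$, the samples $\X_n$ and $\X_n^i$ are independent and have the
same law. Hence
$\E\psi_i(x)^2=\E[\nabla_xH_g(\X_n)\nabla_xH_g(\X_n^i)]$, and the first sum
in \eqref{var} equals $(n+1)\int_K\phi_n\,dx$, where
\[
\phi_n(x):=\int_0^1\E\big[\nabla_xH_g(\X_n)\,
\nabla_xH_g(\X_n^{\lfloor(n+1)s\rfloor})\big]\,ds .
\]
By Lemma \ref{Lmom} and the Cauchy--Schwarz inequality, the integrand
obeys the bounds of Lemma \ref{Lint}, uniformly in $s$. By \eqref{conv2}
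and bounded convergence,
$\phi_n(x_{z,h})\to g(z)^2\int_0^1\Gamma(h,s)\,ds$. Lemma \ref{Lint} now
yields
\[
\lim_{n\to\infty}n^{-\tau}V_{n+1}
=F_{k,d}\int_{\pK}g(z)^2\ka(z)^{1/(d+1)}dz,
\]
which is the binomial form of \eqref{mainV}.

\medskip
\noindent{\bf 5.3. Positivity of the constants.} Let $n$ be large and let
$0<h\le1$. If $(T\X_n)[1]$ is empty, then $x_{z,h}$ is a vertex of
$\co(\X_n\cup x_{z,h})$. By \eqref{sandwich} this happens with probability
at least $(1-C/n)^n\ge c$. Together with \eqref{jac} this gives
\[
\E f_0(K_{n+1}')=(n+1)\int_KP[x\text{ is a vertex of }\co(\X_n\cup x)]\,dx
\ge cn^\tau .
\]
Every vertex lies in a $k$-face, and every $k$-face has $k+1$ vertices, so
$f_k\ge f_0/(k+1)$. Section 5.1 with $g\equiv1$ therefore shows that
$D_{k,d}>0$. Consequently $m$ is not a.e.\ zero, and \eqref{Jensen} gives
\[
F_{k,d}\ge\int_0^\infty m(h)^2\,dh>0 .
\]
This proves Theorem \ref{Th3} for binomial input, and with it Theorem
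\ref{Th2}. \qed

\section{Proof of Theorem \ref{Th3} for Poisson input}

Realize $\Po_\la\cap K$ as $\X_N$, where $N$ is Poisson with mean $\la$ and
independent of $(X_j)$. Then
\begin{equation}\label{total}
\E H_g(\Po_\la\cap K)=\E a_N,\qquad
\Var H_g(\Po_\la\cap K)=\E V_N+\Var a_N .
\end{equation}
Since $|t^\tau-1|\le|t-1|$ for all $t\ge0$, we have
\begin{equation}\label{Ntau}
\E(N^\tau-\la^\tau)^2\le\la^{2\tau-2}\,\E(N-\la)^2=\la^{2\tau-1}.
\end{equation}
In particular $\E N^\tau\sim\la^\tau$. If a sequence satisfies
$n^{-\tau}u_n\to u$, then for each $\epsilon>0$ there is $C_\epsilon$ with
$|u_n-un^\tau|\le\epsilon n^\tau+C_\epsilon$ for all $n$, and so
$\la^{-\tau}\E u_N\to u$. By Section 5, $\la^{-\tau}\E a_N$ and
$\la^{-\tau}\E V_N$ thus tend to the right sides of \eqref{mainE} and
\eqref{mainV}.

It remains to bound $\Var a_N$. By \eqref{incr}, \eqref{L1} and the
concavity of $t^\tau$,
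\[
|a_{n+1}-a_n|\le C(n+1)^{\tau-1}\le C\big((n+1)^\tau-n^\tau\big).
\]
Hence $|a_n-a_l|\le C|n^\tau-l^\tau|$ for all $n,l\ge0$. If $N'$ is an
independent copy of $N$, then \eqref{Ntau} gives
\[
\Var a_N=\tfrac12\E(a_N-a_{N'})^2\le C\Var N^\tau
\le C\la^{2\tau-1}=o(\la^\tau).
\]
In view of \eqref{total}, this completes the proof of Theorem \ref{Th3},
and hence of Theorem \ref{Th1}. \qed

\begin{thebibliography}{99}

\bibitem{Ba} I. B\'ar\'any, Random polytopes in smooth convex bodies,
{\em Mathematika} {\bf 39} (1992), 81--92.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap
coverings, random polytopes, {\em Mathematika} {\bf 35} (1988), 274--291.

\bibitem{BR} I. B\'ar\'any and M. Reitzner, Poisson polytopes,
{\em Ann. Probab.} {\bf 38} (2010), 1507--1531.

\bibitem{CSY} P. Calka, T. Schreiber and J. E. Yukich, Brownian limits,
local limits and variance asymptotics for convex hulls in the ball,
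{\em Ann. Probab.} {\bf 41} (2013), 50--108.

\bibitem{CY} P. Calka and J. E. Yukich, Variance asymptotics for random
polytopes in smooth convex bodies, {\em Probab. Theory Related Fields}
{\bf 158} (2014), 435--463; arXiv:1206.4975.

\bibitem{CT} V. H. Can and K. D. Trinh, Random connection models in the
thermodynamic regime: central limit theorems for add-one cost stabilizing
functionals, arXiv:2004.06313.

\bibitem{Ch} S. Chatterjee, A new method of normal approximation,
{\em Ann. Probab.} {\bf 36} (2008), 1584--1610.

\bibitem{Gr} P. Groeneboom, Limit theorems for convex hulls,
{\em Probab. Theory Related Fields} {\bf 79} (1988), 327--368.

\bibitem{Gry} J. Grygierek, Multivariate normal approximation for
functionals of random polytopes, arXiv:1904.00881.

\bibitem{KL} H. Kesten and S. Lee, The central limit theorem for weighted
minimal spanning trees on random points, {\em Ann. Appl. Probab.} {\bf 6}
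(1996), 495--527.

\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich, Normal
approximation for stabilizing functionals, {\em Ann. Appl. Probab.}
{\bf 29} (2019), 931--993.

\bibitem{LP} G. Last and M. D. Penrose, Poisson process Fock space
representation, chaos expansion and covariance inequalities,
{\em Probab. Theory Related Fields} {\bf 150} (2011), 663--690.

\bibitem{PY} M. D. Penrose and J. E. Yukich, Central limit theorems for
some graphs in computational geometry, {\em Ann. Appl. Probab.} {\bf 11}
(2001), 1005--1041.

\bibitem{Re1} M. Reitzner, Random polytopes and the Efron--Stein jackknife
inequality, {\em Ann. Probab.} {\bf 31} (2003), 2136--2166.

\bibitem{Re2} M. Reitzner, The combinatorial structure of random
polytopes, {\em Adv. Math.} {\bf 191} (2005), 178--208.

\bibitem{Re3} M. Reitzner, Central limit theorems for random polytopes,
{\em Probab. Theory Related Fields} {\bf 133} (2005), 483--507.

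\bibitem{RS} A. R\'enyi and R. Sulanke, \"Uber die konvexe H\"ulle von $n$
zuf\"allig gew\"ahlten Punkten, {\em Z. Wahrsch. Verw. Gebiete} {\bf 2}
(1963), 75--84.

\bibitem{Sc} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SY} T. Schreiber and J. E. Yukich, Variance asymptotics and
central limit theorems for generalized growth processes with applications
to convex hulls and maximal points, {\em Ann. Probab.} {\bf 36} (2008),
363--396.

\bibitem{Vu} V. H. Vu, Sharp concentration of random polytopes,
{\em Geom. Funct. Anal.} {\bf 15} (2005), 1284--1318.

\end{thebibliography}

\end{document}
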